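\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\vp}{v^{\parallel}}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Lc}{\mathcal L}

\begin{document}

\title{Heat transport in Fermi--Pasta--Ulam strips and wires:\\ the dimensional crossover}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how the heat conductivity of a weakly anharmonic lattice depends on its width, within the linearized phonon Boltzmann equation. In a strip of width $W$ the conductivity exponent is $5/8$ between the times $W^{8/3}$ and $W^4$, then $1/2$ up to $W^7$. Only afterwards does it take the value $2/5$ known for the chain. We prove matching upper and lower bounds, uniform in the width, for strips and for wires of any dimension.
\end{abstract}

\section{Introduction}

A ribbon or a nanowire suspended between two contacts is often called one-dimensional, although it has many atoms in its cross-section. One expects a short sample to conduct like the bulk material and a very long one like a chain. Here we work out what happens in between, for the Fermi--Pasta--Ulam (FPU) lattice with a weak quartic nonlinearity.

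In a momentum-conserving chain of length $L$ the conductivity is expected to grow as $L^\alpha$. Hydrodynamic theories give $\alpha=1/3$, or $\alpha=1/2$ for symmetric potentials at zero pressure, and a logarithm in two dimensions. This picture is reviewed by Lepri, Livi and Politi \cite{LLP16,LLP26}, and the passage from two dimensions to one is among the issues raised in \cite{LLP16}.

Kinetic theory, which describes the limit of weak anharmonicity, gives $\alpha=2/5$. This value was found by Pereverzev \cite{Per} and proved for the linearized Boltzmann equation by Lukkarinen and Spohn \cite{LS}, whose work is the closest to ours. Mellet and Merino-Aceituno \cite{MM} derived the associated fractional heat equation, and later progress is surveyed in \cite{GLM}. These results concern chains. The crossover has been explored by molecular dynamics \cite{GY,YGH}, but we know of no rigorous result or kinetic prediction for it.

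We obtain the order of magnitude of the conductivity as a function of both time and width. The exponent does not interpolate between its bulk and chain values. It passes through two further regimes, and in both it exceeds those values. As a consequence the conductivity is not monotonic in the width. The results are theorems about the linearized Boltzmann equation. As in \cite{LS}, the validity of that equation for the Hamiltonian lattice is assumed and not proved.

Section~\ref{sec:models} defines the lattice and its collision operator. Section~\ref{sec:sign} lists the signatures of the crossover and deduces them from two estimates on the damping of phonons. The upper estimate is proved in Sec.~\ref{sec:kin} by counting collisions. The lower one is proved in Sec.~\ref{sec:relax}, where the relaxation mechanisms are examined one by one. Numerical work is discussed in Sec.~\ref{sec:sim}, and Sec.~\ref{sec:concl} collects the questions left open.

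\section{Models}\label{sec:models}

Consider scalar displacements $q_n$ on the lattice $\mathbb Z\times(\mathbb Z/W\mathbb Z)^{d-1}$, $d\ge2$, with Hamiltonian
\[
H=\sum_n\Big[\frac{p_n^2}{2}+\sum_{\nu=1}^d V(q_{n+e_\nu}-q_n)\Big],\qquad V(r)=\frac{r^2}2+\frac{\beta r^4}4 .
\]
This is a strip for $d=2$ and a wire for $d=3$. Its cross-section contains $S=W^{d-1}$ sites.

A wavevector is written $k=(x,y)$, with components in $[-\pi,\pi]$ modulo $2\pi$. The longitudinal part $x$ is continuous, while the components of $y$ are multiples of $2\pi/W$. Integrals and scalar products refer to
\[
\int dk=\frac1S\sum_y\int\frac{dx}{2\pi}.
\]
We call a phonon \emph{axial} if $y=0$. All the others have $|k|\ge 2\pi/W$. The frequency, the group velocity and its longitudinal component are
\[
\omega(k)=2\Big(\sum_\nu\sin^2\frac{k^\nu}2\Big)^{1/2},\qquad v=\nabla\omega,\qquad \vp=\frac{\sin x}{\omega}.
\]

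The leading processes are the collisions $k_1+k_2=k_3+k_4$ (modulo $2\pi$) with $\Omega\equiv\omega_1+\omega_2-\omega_3-\omega_4=0$, where a subscript $i$ means evaluation at $k_i$. They carry the weight
\begin{equation}
d\mu=\sigma\,\delta(\Omega)\,dk_1dk_2dk_3,\qquad
\sigma=\Big(\sum_\nu\prod_{i=1}^4\frac{2\sin(k_i^\nu/2)}{\omega_i}\Big)^2\le1 .
\label{mu}
\end{equation}
In $\sigma$ one uses representatives with $k_1+k_2=k_3+k_4$ exactly. For fixed transverse components, $\delta(\Omega)$ is the surface measure divided by $|\nabla\Omega|$ on the regular part of $\{\Omega=0\}$. We omit the trivial collisions $\{k_3,k_4\}=\{k_1,k_2\}$, which change nothing.

The measure $\mu$ is symmetric under $1\leftrightarrow2$, under $3\leftrightarrow4$, under exchange of the two pairs, and under reflection of any coordinate. To resolve the delta function we shall keep two wavevectors fixed and vary the longitudinal component of a third one, $k_i$, while the fourth, $k_j$, adjusts. Each root then has the weight
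\begin{equation}
\frac{\sigma}{2\pi\,|\vp_i-\vp_j|}.
\label{rule}
\end{equation}

Write the energy of mode $k$ as $T(1+f(k))$, and measure time in units of $(9\pi\beta^2T^2/4)^{-1}$. The linearized Boltzmann equation \cite{Sp1,LS} is then $\partial_tf=-\Lc f$, where $\Lc$ has the quadratic form
\begin{equation}
\E(f)=\frac14\int[\psi]^2\,d\mu,\qquad \psi=\omega f,\qquad [\psi]=\psi_1+\psi_2-\psi_3-\psi_4 .
\label{form}
\end{equation}
The marginals of $\mu$ are absolutely continuous, because three longitudinal velocities coincide only along curves. The form is therefore closed on its maximal domain in $L^2$, by Fatou's lemma. We set $e^{-t\Lc}=0$ on any vector orthogonal to that domain, a convention that plays no role below. Energy conservation gives $\Lc1=0$.

The current correlation function per site, divided by $T^2$, and its Green--Kubo integral are
\[
C(t)=\langle\vp,e^{-t\Lc}\vp\rangle,\qquad \kappa(t)=\int_0^tC(s)\,ds .
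\]
We write $A\lesssim B$ if $A/B$ is bounded by a constant that depends only on $d$, and $A\asymp B$ if also $B\lesssim A$. The constants never depend on $W$.

\section{Signatures of the crossover}\label{sec:sign}

Set $a=d+2/3$, and define the rate $\gamma$ and the wavenumber $r_t$ by
\begin{equation}
\gamma(r)=r^{a}+\frac{r^2}{S}+\frac{r^{5/3}}{S^2},\qquad \gamma(r_t)=\frac1t .
\label{gamma}
\end{equation}

\medskip\noindent\textbf{Theorem.} \emph{There is $W_0=W_0(d)$ such that the following hold for all $W\ge W_0$.}
\begin{itemize}
\item \emph{For $t\ge W^a$ one has $C(t)\asymp r_t/S$, and}
\begin{equation}
\kappa(t)\asymp\frac{t\,r_t}S\asymp\min\Big\{\frac{t^{1-1/a}}{S},\ \Big(\frac tS\Big)^{1/2},\ S^{1/5}t^{2/5}\Big\}.
\label{main}
\end{equation}
\item \emph{For $1\le t\le W^a$ one has $\kappa(t)\lesssim t^{2/(3d+2)}$. This order is attained at $t=W^a$.}
\item \emph{Every stationary state between two reservoirs at distance $L\ge W^a$, in the sense of Sec.~\ref{sec:finite}, has a conductivity of the order \eqref{main} with $t=L$.}
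\end{itemize}

For strips and wires the regimes are as follows.
\begin{center}
\begin{tabular}{cc|cc}
\multicolumn{2}{c|}{strip ($d=2$)}&\multicolumn{2}{c}{wire ($d=3$)}\\
time&$\kappa$&time&$\kappa$\\ \hline
up to $W^{8/3}$&$\lesssim t^{1/4}$&up to $W^{11/3}$&$\lesssim t^{2/11}$\\
$W^{8/3}$ to $W^4$&$W^{-1}t^{5/8}$&$W^{11/3}$ to $W^{22/5}$&$W^{-2}t^{8/11}$\\
$W^4$ to $W^7$&$W^{-1/2}t^{1/2}$&$W^{22/5}$ to $W^{14}$&$W^{-1}t^{1/2}$\\
beyond $W^7$&$W^{1/5}t^{2/5}$&beyond $W^{14}$&$W^{2/5}t^{2/5}$
\end{tabular}
\end{center}
At fixed $t$ the conductivity first grows with the cross-section and then decreases. Its maximum, of order $t^{3/7}$, is reached at $S\asymp t^{1/7}$.

The reason for these regimes is that two features of a chain appear at different scales. After the time $W^a$ only axial phonons survive, so the carriers are already one-dimensional. They are, however, still damped by a $d$-dimensional gas of shorter waves, at the small rate $r^a$. The second term of $\gamma$ describes backscattering within the axial branch. The third describes collisions among four axial phonons, and it is the mechanism that dominates in the chain.

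Two estimates make this precise. Let $I_r$ be the set of axial phonons with $|x|\le r$. Put $\Gamma(k)=\gamma(|x|)$ for axial phonons and $\Gamma(k)=|k|^a$ for all the others.

\medskip\noindent\textbf{Upper estimate.} \emph{There is $c_0=c_0(d)\in(0,1)$ such that, if $r\le c_0/W$ and $f$ is supported in $I_r$ with $|f|\le1$, then}
\begin{equation}
\E(f)\lesssim r\gamma(r)/S .
\label{up}
\end{equation}

\noindent\textbf{Lower estimate.} \emph{If $W\ge W_0$ and $f\in L^2$ is odd in $x$, then}
\begin{equation}
\int\Gamma f^2\,dk\lesssim\E(f).
\label{low}
\end{equation}

Comparing the collision operator with a degenerate collision frequency is the strategy of \cite{LS}. The task here is to find that frequency and to make the comparison uniform in $W$. We first show that \eqref{up} and \eqref{low} imply the Theorem.

\subsection{Long-time tails}

Since $C$ is nonnegative and decreasing, $\kappa(t)$ is comparable to
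\[
R(t)=\int_0^\infty e^{-s/t}C(s)\,ds=\sup_f\big\{2\langle\vp,f\rangle-\|f\|^2/t-\E(f)\big\}.
\]
By reflection symmetry, the supremum may be restricted to functions odd in $x$.

For $t\ge W^a$ we have $r_t\le1/W$. Take $r=c_0r_t$ and $\varphi=\mathrm{sgn}(x)\mathbf 1_{I_r}$. Then $\langle\vp,\varphi\rangle\asymp\|\varphi\|^2\asymp r/S$, and $\E(\varphi)\lesssim r/(St)$ by \eqref{up}. Optimizing over multiples of $\varphi$ gives $R(t)\gtrsim tr_t/S$.

Conversely, \eqref{low} gives $R(t)\lesssim\int dk/(t^{-1}+\Gamma)$. The non-axial phonons with $|k|\le\rho$ have measure $\lesssim\rho^d$, and there are none for $\rho<2\pi/W$. On the axis, $\gamma(r)\ge(r/r_t)^{5/3}/t$ for $r\ge r_t$. Since $a-d=2/3$, it follows that
\begin{equation}
R(t)\lesssim\min\{W^{2/3},\,t^{2/(3d+2)}\}+\frac{tr_t}S .
\label{two}
\end{equation}
The last term increases with $t$ and is of order $W^{2/3}$ at $t=W^a$, so it dominates afterwards. For $t\le W^a$ it is at most $t^{1-1/a}/S\le t^{2/(3d+2)}$. This proves the statements on $\kappa(t)$.

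Monotonicity gives $C(t)\le\kappa(t)/t$. For $M\ge1$ we have $r_{Mt}\ge M^{-3/5}r_t$. By \eqref{main} there is thus a constant $M$ such that $\kappa(Mt)\ge2\kappa(t)$ for all $t\ge W^a$. Hence $MtC(t)\ge\kappa(Mt)-\kappa(t)\ge\kappa(t)$, and $C(t)\asymp r_t/S$.

\subsection{Finite-size conductivity}\label{sec:finite}

A stationary state solves $\vp\partial_zf+\Lc f=0$ for $0<z<L$. The incoming phonons have $f=1/2$ at $z=0$ and $f=-1/2$ at $z=L$. We consider any weak solution for which $f$ and $\vp\partial_zf$ are square integrable and $\int\E(f)\,dz$ is finite. What follows is an a priori estimate, and existence is not discussed.

The current $J=\langle\vp,f\rangle$ does not depend on $z$, and the conductivity is $LJ$. The functions $g_0=f(0)-1/2$ and $g_L=f(L)+1/2$ vanish on incoming phonons. Multiplying the equation by $f$ and integrating gives
\begin{equation}
J=\int_0^L\E(f)\,dz+\frac12\int|\vp|\,(g_0^2+g_L^2)\,dk .
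\label{balance}
\end{equation}

Take $r=c_0r_L$ and $\varphi$ as above. Testing the equation with $\varphi$ yields
\[
\langle\vp,\varphi\rangle=\langle\vp\varphi,g_L-g_0\rangle+\int_0^L\E(\varphi,f)\,dz .
\]
By the Cauchy--Schwarz inequality, \eqref{balance} and \eqref{up}, the right side is $\lesssim(Jr/S)^{1/2}$. The left side is of order $r/S$, so $J\gtrsim r/S$.

Next let $\chi=\mathbf 1_{I_r}$. Testing with $\chi$ on $(0,z)$, and using $\langle\vp,\chi\rangle=0$, we find in the same way that $|\langle\vp\chi,f(z)\rangle|\lesssim(Jr/S)^{1/2}$. The rest of the current involves only the odd part of $f$. By \eqref{low} and \eqref{balance},
\[
\frac1L\int_0^L|\langle\vp(1-\chi),f\rangle|\,dz\lesssim\Big(\frac JL\int\frac{1-\chi}\Gamma\,dk\Big)^{1/2}\lesssim\Big(\frac{Jr}S\Big)^{1/2},
\]
where the last integral is bounded as in \eqref{two}. Thus $J\lesssim(Jr/S)^{1/2}$, and altogether $J\asymp r_L/S$.

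\section{Kinematics of long waves}\label{sec:kin}

\subsection{The energy defect}

Let $D(p,q)=\omega(p)+\omega(q)-\omega(p+q)$. Energy conservation in a collision reads $D(k_1,k_2)=D(k_3,k_4)$.

The vectors of $\mathbb C^d$ with components $e^{ip^\nu}-1$ and $1-e^{-iq^\nu}$ have lengths $\omega(p)$ and $\omega(q)$. Their sum has length $\omega(p+q)$. Define $u^\nu(k)=(1-\cos k^\nu)/\omega(k)$. The two unit vectors are then $iv(p)-u(p)$ and $iv(q)+u(q)$, and the law of cosines gives
\[
D(p,q)=\frac{\omega(p)\omega(q)}{\omega(p)+\omega(q)+\omega(p+q)}\Big(|v(p)-v(q)|^2+|u(p)+u(q)|^2\Big).
\]
The components of $u$ are nonnegative and sum to $\omega/2$. Therefore
\begin{equation}
D(p,q)\asymp|p|\,\big(|v(p)-v(q)|^2+|q|^2\big)\qquad\text{for }|p|\le|q| .
\label{defect}
\end{equation}
In particular $D>0$, which recovers the known fact that one phonon cannot split into two or three \cite{Sp1}. We also have $D(p,q)\le2|p|$ and, with $\hat k=k/|k|$,
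\begin{equation}
1-|v(k)|\asymp|k|^2,\qquad |v(k)-\hat k|\lesssim|k|^2 .
\label{speed}
\end{equation}
The first relation follows from $|v|^2+|u|^2=1$ and the second from Taylor expansion.

For $f$ as in \eqref{up}, the symmetry of $\mu$ gives $\E(f)\le4r^2\mu(k_1\in I_r)$. It is therefore enough to prove
\begin{equation}
\mu(k_1\in I_r)\lesssim\frac rS\Big(r^{d-4/3}+\frac1S+\frac{r^{-1/3}}{S^2}\Big).
\label{mass}
\end{equation}
By reflection we may assume $0<x_1\le r$.

\subsection{Collisions on the axis}

If all four phonons are axial, then $\sigma=1$ and the kinematics is that of the chain. We use the following result of \cite[Sec.~3]{LS}, converted to our units. For $x_1,x_3\in[0,2\pi)$ the nontrivial solutions form a single sheet $x_2=h(x_1,x_3)$. On this sheet $|\partial\Omega/\partial x_2|=F^{1/2}$, where
\[
F=\Big(\cos\frac{x_1}2+\cos\frac{x_3}2\Big)^2+4\sin\frac{x_1}2\sin\frac{x_3}2 .
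\]

For small $x_1$ we have $F\gtrsim1$ if $x_3\le\pi$, and $F\gtrsim s^4+x_1s$ if $x_3=2\pi-s>\pi$. Hence $\int F^{-1/2}dx_3\lesssim x_1^{-1/3}$. Each of the three transverse sums supplies a factor $1/S$. These collisions thus have weight $\lesssim r^{2/3}/S^3$, which is the last term of \eqref{mass}.

\subsection{Collisions off the axis}

In every other collision $k_3$ or $k_4$ is non-axial, so that $\omega_2\ge4/W-r$. Put $\theta=1-\vp_2$. By \eqref{speed}, $\theta\gtrsim|k_2|^2\gtrsim W^{-2}$, whereas $1-\vp_1\le r^2/8$. If $c_0$ is small, then $\vp_1-\vp_2\ge\theta/2$.

For the same reason $\vp_1-\vp_2$ stays positive as $x_1$ runs over $(0,r]$ with $k_3,k_4$ fixed. There is thus at most one root $x_1$, and its weight \eqref{rule} is $\lesssim1/\theta$. Moreover $|v_1-v_2|^2\lesssim\theta$, so \eqref{defect} and energy conservation give
\[
D(k_3,k_4)\lesssim r\theta,\qquad |k_3|,|k_4|\lesssim\theta^{1/2}.
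\]

We group the collisions according to the dyadic value of $\theta\le2$. Let $p,q$ stand for $k_3,k_4$, ordered so that $|p|\le|q|$, and put $\Delta=r\theta$. We claim that the admissible pairs $(p,q)$ have measure
\begin{equation}
\lesssim\Delta^{d-1/3}+\Delta\,\theta^{1/2}/S .
\label{vol}
\end{equation}
Multiplying by $1/(S\theta)$ and summing over dyadic $\theta$ gives the first two terms of \eqref{mass}. The sums converge because $d>4/3$. It remains to prove \eqref{vol}.

\medskip\noindent\emph{Axial $p$.} Here $q=(x,y)$ has $y\ne0$, and $v(p)$ has no transverse component. By \eqref{defect},
\[
|p|\lesssim\frac{\Delta}{|y|^2/|q|^2+|q|^2}\le\Delta\Big(1+\frac{x^2}{|y|^2+x^4}\Big).
\]
In each term keep just one nonzero component of $y$, and compare the sum over that component with an integral. This shows that $S^{-1}\sum_{y\ne0}x^2/(|y|^2+x^4)\lesssim1$. Integrating over $p$ and over $|x|\lesssim\theta^{1/2}$ gives $\Delta\theta^{1/2}/S$.

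\medskip\noindent\emph{Non-axial $p$.} Let $A\le|p|\le2A$, where $A\gtrsim1/W$ is dyadic, and put $\vartheta=(\Delta/A)^{1/2}$. By \eqref{defect} and \eqref{speed},
\[
A\le|q|\lesssim\vartheta,\qquad|\hat p-\hat q|\lesssim\vartheta .
\]
In particular $A\lesssim\Delta^{1/3}$, and $q$ ranges over a set of measure $\lesssim\vartheta^d$. For fixed $q$, the vector $p$ lies in a cone of length $2A$ and opening $O(\vartheta)$.

If $d=2$, write $p=(y\cot\phi,y)$. The non-axial part of the cone has measure
\[
\lesssim\int\frac{d\phi}{\sin^2\phi}\ \frac1W\sum_{0<|y|\le2A|\sin\phi|}|y|\ \lesssim A^2\vartheta .
\]
If $d\ge3$, we thicken the cone by one transverse lattice spacing. Its measure is then $\lesssim A(A\vartheta+1/W)^{d-1}\lesssim A^d\vartheta^{d-1}+A/S$.

In both cases the main term contributes
\[
\sum_AA^d\vartheta^{2d-1}=\Delta^{d-1/2}\sum_AA^{1/2}\lesssim\Delta^{d-1/3}.
\]
The extra term for $d\ge3$ contributes $S^{-1}\sum_AA\vartheta^d\lesssim S^{-1}\Delta(\Delta W)^{d/2-1}$. This is $\lesssim\Delta\theta^{1/2}/S$, because $\Delta W\le\theta$. The proof of \eqref{vol}, and with it that of \eqref{up}, is complete.

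\section{Relaxation mechanisms}\label{sec:relax}

Let $f\in L^2$ be odd in $x$, and write $\psi=\omega f$ and $\E=\E(f)$. Define $r_1\le1/W$ by $r_1^{d-4/3}=1/S$. The lower estimate \eqref{low} follows from the three inequalities
\begin{align}
N\equiv\int_{|k|\ge r_1}|k|^{d-4/3}\psi^2\,dk&\lesssim\E,\label{A}\\
S^{-1}\int_{y=0}\psi^2\,dk&\lesssim\E,\label{B}\\
S^{-2}\int_{y=0}|x|^{-1/3}\psi^2\,dk&\lesssim\E .\label{Cc}
\end{align}
Indeed, the phonons with $|k|<r_1$ are axial, and for them $|k|^{d-4/3}<1/S$.

For any set $\F$ of collisions we have
\begin{equation}
\int_\F\psi_1^2\,d\mu\le4\int_\F\big([\psi]^2+\psi_2^2+\psi_3^2+\psi_4^2\big)\,d\mu .
\label{family}
\end{equation}
We shall choose sets in which $r/2<|k_1|\le r$, with $r\le r_0$ dyadic and $r_0$ a small constant. When we sum over $r$, the terms $[\psi]^2$ add up to $O(\E)$.

The density of $k_1$ is bounded below by finding a root with the intermediate value theorem and applying \eqref{rule}. This needs only an upper bound on the velocity difference in \eqref{rule}. In all the sets used $\vp_1\ne\vp_2$, so the resonant surface is regular, and by Sard's theorem the root is simple for almost all values of the other variables.

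\subsection{Nearly collinear collisions}

For a concave dispersion, four-phonon collisions are most effective at small angles. This idea goes back to Landau and Khalatnikov (see \cite{KCS}). Here the slow phonon has three nearly parallel partners, whose wavenumbers are of order $\epsilon=r^{1/3}$.

Let $r_1\le r\le r_0$. By reflection symmetry it is enough to treat $k_1$ with all components nonpositive. We fix a small constant $\eta$, and afterwards choose $r_0$ small and $W_0$ large. Let $\F$ consist of the collisions in which all components of $k_2,k_3,k_4$ lie in $[\eta\epsilon/2,7\eta\epsilon]$.

On $\F$ all the terms in the sum \eqref{mu} have the same sign, so $\sigma\gtrsim1$. Also $\vp_j-\vp_1\gtrsim1$ for $j=2,3,4$. By \eqref{defect}, $r\lesssim D(k_1,k_2)\le2r$, with a constant independent of $\eta$.

Take any $k_4$ with components in $[\eta\epsilon,2\eta\epsilon]$. Take any $y_3$ within distance $\eta\epsilon^2$ of a point $sy_4$, $1\le s\le2$, and let $x_3=sx_4+\zeta$.
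\begin{itemize}
\item At $\zeta=0$ the angle between $k_3$ and $k_4$ is $\lesssim\epsilon$, so $D(k_3,k_4)\lesssim\eta r$.
\item At $\zeta=\epsilon^2$ the angle is $\gtrsim\epsilon/\eta$, so $D(k_3,k_4)\gtrsim r/\eta$.
\end{itemize}
For small $\eta$, the function $\Omega$ thus has a zero with $0<\zeta<\epsilon^2$. We now fix $\eta$ and let the constants depend on it. At this zero the angle between $k_2$ and $k_3$ is $\lesssim\epsilon$, so the weight \eqref{rule} is $\gtrsim1/\epsilon$.

The allowed $k_4$ have measure $\gtrsim\epsilon^d$, and the allowed $y_3$ have measure $\gtrsim\epsilon^{2d-3}$. For these counts the transverse lattice must be fine enough: we need $\epsilon W\gg1$ if $d=2$, and $\epsilon^2W\gg1$ if $d\ge3$. Both hold for large $W$, because $r\ge r_1$ means $\epsilon\ge W^{-(d-1)/(3d-4)}$. The density of $k_1$ under $\mu|_\F$ is therefore $\gtrsim\epsilon^{3d-4}=r^{d-4/3}$.

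To bound the density of a partner, fix it together with a second partner and resolve the delta function in $x_1$. There is at most one root, and its weight is $\lesssim1$. Integration over the second partner gives a density $\lesssim\epsilon^d$. Hence \eqref{family} becomes
\[
r^{d-4/3}\int_{r/2<|k|\le r}\psi^2\,dk\lesssim\int_{r/2<|k_1|\le r}[\psi]^2\,d\mu+\epsilon^{4/3}\int_{|k|\asymp\epsilon}|k|^{d-4/3}\psi^2\,dk .
\]
The last integral involves only $|k|\ge r_1$. Summing over $r$ and taking $r_0$ small, we obtain
\begin{equation}
\int_{r_1\le|k|\le r_0}|k|^{d-4/3}\psi^2\,dk\le\mathrm{const}\cdot\E+\tfrac12N .
\label{soft}
\end{equation}

\subsection{Short waves}

We complete the proof of \eqref{A} by compactness. If \eqref{A} fails, there are widths $W_n\to\infty$ and odd functions $\psi_n$ with $N=1$ and $\E\to0$. Extend each $\psi_n$ to the full torus $\mathbb T^d$ as a step function of $y$. A subsequence converges weakly, on compact sets not containing $0$, to an odd function $\psi$.

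We show that this convergence is strong and that $\psi=0$. This contradicts \eqref{soft}, according to which a part $1/2-o(1)$ of $N$ comes from $|k|\ge r_0$.

\medskip\noindent\emph{Generic collisions.} Call a collision on $\mathbb T^d$ \emph{generic} if all $k_i\ne0$, $\sigma>0$, and $\vp_2,\vp_3,\vp_4$ are distinct. Given $k\ne0$, choose $q$ with no vanishing component, such that $\vp(q)\ne\vp(k)$ and $\nabla\vp(q)$ is not parallel to $v(q)-v(k)$.

By analyticity such $q$ are dense. The last condition does not fail identically: on the plane $x=0$ the vector $\nabla\vp$ is longitudinal and nonzero, while the transverse part of $v$ is not constant.

Consider the quadruples
\begin{equation}
(k_1,k_2,k_3,k_4)=(k,\ q+\xi,\ k+\xi,\ q).
\label{graze}
\end{equation}
Near $\xi=0$, the equation $\Omega=0$ defines a hypersurface with normal $v(q)-v(k)$. Follow a curve in it whose tangent $\tau$ satisfies $\tau\cdot\nabla\vp(q)\ne0$. For small $\xi\ne0$ the collisions on this curve are generic. In particular, every $k\ne0$ takes part in a generic collision.

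\medskip\noindent\emph{Strong convergence.} Let $\chi\ge0$ be a smooth cutoff concentrated near a generic collision. Under $\chi\mu$ the pair $(k_1,k_j)$ has a density $K^{(n)}_j$, $j=2,3,4$. To compute it, resolve the delta function between the two remaining phonons, whose longitudinal velocities differ. What remains is a transverse Riemann sum of a smooth function. Thus $K_j^{(n)}$ converges uniformly to a smooth kernel $K_j$.

The density $m^{(n)}$ of $k_1$ likewise converges to a smooth function $m$, which is positive near $k$. Integrating $\chi[\psi_n]$ at fixed $k_1$ gives
\[
m^{(n)}\psi_n=\big(K_3^{(n)}+K_4^{(n)}-K_2^{(n)}\big)\psi_n+\rho_n,\qquad \|\rho_n\|^2\lesssim\E\to0,
\]
with a constant that depends on $\chi$. The integral terms converge uniformly. Hence $\psi_n\to\psi$ strongly near every $k\ne0$, and $\psi$ is smooth there.

All four marginals of $\chi\mu$ are bounded, so we may pass to the limit in $\int\chi[\psi_n]^2d\mu\to0$. We conclude that $[\psi]=0$ at every generic collision.

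\medskip\noindent\emph{Collisional invariants.} The last step follows the idea of Spohn's classification \cite{Sp2}. Differentiating $[\psi]=0$ along the curves \eqref{graze} gives $\tau\cdot(\nabla\psi(q)-\nabla\psi(k))=0$ for a dense set of tangents $\tau$. By continuity, $\nabla\psi(q)-\nabla\psi(k)$ is parallel to $v(q)-v(k)$ whenever the latter is nonzero.

Fix such a pair $k,q$. Choose $b\in\mathbb R$ and $b'\in\mathbb R^d$ so that $g=\nabla\psi-bv-b'$ vanishes at both points. If $v(p)$ is not on the line through $v(k)$ and $v(q)$, then $g(p)$ is parallel to two independent vectors, and so it vanishes. Such $p$ are dense, hence $g=0$.

Periodicity forces $b'=0$, so that $\psi=b\omega+\mathrm{const}$. This function is even in $x$, while $\psi$ is odd. Therefore $\psi=0$, and \eqref{A} is proved.

\subsection{Backscattering}

An axial phonon can also reverse its direction by bouncing off a short wave. Take $k_1=(x,0)$ and $k_3=(-x',0)$, with $x,x'\in(r/2,r]$. Take $k_4=(x_4,y)$ with
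\[
\pi/2\le x_4\le3\pi/2,\qquad 1\le4\sum_\nu\sin^2(y^\nu/2)\le2 .
\]
A fixed fraction of all $y$ satisfy the second condition. On this set $\F$ of collisions, $\sigma\gtrsim1$ and
\[
\frac{\Omega}{x+x'}=\frac{x-x'}{x+x'}-\vp(k_4)+O(r).
\]
The first term on the right is at most $1/3$ in modulus. The velocity $\vp(k_4)$ is at least $1/2$ at $x_4=\pi/2$ and at most $-1/2$ at $x_4=3\pi/2$.

For every $x,x',y$ there is therefore a root $x_4$. Its weight is $\gtrsim1/r$, since $|\vp_2-\vp_4|\lesssim r$. The joint distribution of $x$ and $x'$ thus dominates a constant times $dx\,dx'/(S^2r)$.

Because $\psi$ is odd, $[\psi]=\psi(x,0)+\psi(x',0)+\psi_2-\psi_4$. On $I=(r/2,r]$ we have
\[
\int_I\int_I\big(\psi(x,0)+\psi(x',0)\big)^2dx\,dx'\ge r\int_I\psi(x,0)^2\,dx .
\]
The speeds of $k_2$ and $k_4$ are bounded away from $1$. Resolving the delta function in $x$ therefore shows that each of them has density $\lesssim r/S^2$. It follows that
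\[
\frac1{S^2}\int_I\psi(x,0)^2\,dx\lesssim\int_\F[\psi]^2\,d\mu+\frac r{S^2}\int_{|k|\ge1}\psi^2\,dk .
\]
We sum over $r\le r_0$, and use \eqref{A} for the last term and for $|x|>r_0$. Since $dk=dx/(2\pi S)$ on the axis, the result is \eqref{B}.

\subsection{Collisions among axial phonons}

Finally let all four phonons be axial. Take $-r\le x_1<-r/2$ and $x_4\in[\eta\epsilon,2\eta\epsilon]$, with $\epsilon=r^{1/3}$, and let $x_3$ run from $\eta\epsilon$ to $\epsilon/\eta$. Here $\sigma=1$ and $r\lesssim D(k_1,k_2)\le2r$.

By \eqref{defect} and \eqref{speed}, $D(k_3,k_4)\asymp x_3x_4(x_3+x_4)$. This is $\lesssim\eta^3r$ at one end of the range and $\gtrsim r/\eta$ at the other. For small $\eta$ there is a root $x_3$, with weight $\gtrsim\epsilon^{-2}$ because $|\vp_2-\vp_3|\lesssim\epsilon^2$.

The density of $k_1$ is thus $\gtrsim S^{-2}\epsilon^{-1}=S^{-2}r^{-1/3}$. Resolving the delta function in $x_1$ shows that each partner has density $\lesssim S^{-2}\epsilon$. Summing \eqref{family} over $r\le r_0$ gives
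\[
S^{-2}\int_{y=0,\ |x|\le r_0}|x|^{-1/3}\psi^2\,dk\lesssim\E+S^{-2}\int_{y=0}\psi^2\,dk .
\]
Together with \eqref{B} this yields \eqref{Cc}. The lower estimate, and hence the Theorem, is proved.

\section{Comparison with simulations}\label{sec:sim}

The simulations we know of on two-dimensional lattices were not designed to probe the kinetic limit, so any comparison is qualitative. Grassberger and Yang \cite{GY} observed that the crossover does not occur at a fixed aspect ratio. This agrees with the Theorem, where the first change of regime takes place at $L\asymp W^{8/3}$.

For wide FPU-$\beta$ lattices, Shiba and Ito \cite{SI} measured $\alpha\approx0.27$, and Wang, Hu and Li \cite{WHL} found persistent deviations from the logarithmic law. The measured value is close to the exponent $1/4$ of our short-time upper bound. In the chain, recent simulations \cite{Sh} detect a $k^2$ correction to the $k^{5/3}$ damping. Equation~\eqref{gamma} shows that a $k^2$ term is the leading one in a wide sample, over the range $r_1\ll k\ll1$ replaced on the axis by $S^{-3}\ll k\ll r_1$.

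The most accessible test is probably the $5/8$ regime of a strip. It requires a weak nonlinearity and a length between $W^{8/3}$ and $W^4$ in kinetic units. In this window the total conductance $SJ$ is of order $L^{-3/8}$, whatever the width.

\section{Conclusions and open problems}\label{sec:concl}

Within kinetic theory, a wide FPU lattice does reach the exponent $2/5$ of the chain, but only beyond times or lengths of order $S^7$. Before that it shows the exponents $(3d-1)/(3d+2)$ and $1/2$. A measured exponent of $1/2$ in a quasi-one-dimensional sample is therefore not by itself evidence for the hydrodynamic class with that exponent.

Some points are not settled here. For $t\ll W^a$ we have proved only an upper bound. The amplitudes are not computed, and the threshold $W_0$ comes from a compactness argument and is not explicit. The result on reservoirs is an a priori estimate.

The kinetic description also takes the limit of weak anharmonicity first. At fixed anharmonicity, hydrodynamic effects should eventually replace the regimes found here. Where they cut off the sequence, and how a cubic term in the potential changes it, remain open questions.

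\end{document}
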